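\documentclass[12pt,oneside,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}^{3}}
\newcommand{\unif}{\textnormal{unif}}
\newcommand{\id}{\,\textnormal{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Locality for the TFW Equations]{A Short Proof of
Locality for the Thomas--Fermi--von Weizs\"{a}cker Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the pointwise stability estimates of
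Nazar and Ortner for the Thomas--Fermi--von Weizs\"{a}cker (TFW) equations. The
main device is to take a linear combination of the root density and the
electrostatic potential as an unknown. For the difference of two solutions this
produces a screening term, and exponential locality follows from one pointwise
inequality. The uniform bounds that the argument needs are derived directly on
the whole space, with no thermodynamic limit and no compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

Although the Coulomb interaction has long range, the TFW ground state of an
infinite system of nuclei responds to a change of the nuclei in an exponentially
localised way. This was proved by Nazar and Ortner \cite{NO}, who deduced from it
convergence rates for the thermodynamic limit, the neutrality of defects and the
locality of site energies. Their result has since been extended to the Yukawa
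interaction \cite{Nazar} and to point nuclei \cite{FK}. Its simplest form is as
follows.

\begin{theorem*}[Nazar and Ortner]
Let $m_1,m_2\in L^\infty(\R)$ be non-negative and such that
$R^{-1}\inf_{x}\int_{B_R(x)}m_i\to\infty$ as $R\to\infty$. Let $(u_i,\phi_i)$ be
their ground states, so that
\[
-\Delta u_i+\tfrac53u_i^{7/3}-\phi_iu_i=0,\qquad -\Delta\phi_i=4\pi(m_i-u_i^2).
\]
Then, for some $C,\gamma>0$ and every $y\in\R$,
\begin{equation}\label{eq:intro}
|(u_1-u_2)(y)|+|(\phi_1-\phi_2)(y)|
\le C\Big(\int_{\R}|(m_1-m_2)(x)|^2e^{-2\gamma|x-y|}\id x\Big)^{1/2}.
\end{equation}
\end{theorem*}

The purpose of this article is to give a simpler proof of the full versions of
this statement, \cite[Theorems 3.4 and 3.5]{NO}, which have uniform constants,
general weights and higher derivatives. They are Theorems \ref{thm:one} and
\ref{thm:two} below. The proof in \cite{NO} has two parts, and we simplify both.

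The first part consists of uniform bounds on the ground state. In \cite{NO} the
upper bounds are proved for finite clusters, using the variational theory, an
inequality of Solovej and several comparison arguments, and are then passed to
the thermodynamic limit. The limit is identified by the uniqueness theorem of
\cite{CLL}, and the lower bound on $u$ comes from Harnack's inequality and
compactness. Here we work with the given solution. We bound $\phi$ from above by
using the hydrogen ground state as a trial function, and we bound $u-\phi$ from
above by computing its Laplacian. The lower bound on $u$ then follows from the
positivity of the Yukawa kernel.

The second part is a weighted $L^2$ estimate for $w=u_1-u_2$ and
$\psi=\phi_1-\phi_2$. The difficulty is that Poisson's equation has no term of
order zero. In \cite[Lemmas 6.4 and 6.5]{NO} it is overcome by a chain of
estimates, for $w$ and $\nabla\psi$, then for $\nabla w$, and then for $\psi$,
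which is finally closed by absorption. We replace $w$ by
\[
z=w-\eps\psi .
\]
This creates a screening term of order $\eps$ at a cost of order $\eps^2$. The
whole chain reduces to the pointwise inequality \eqref{eq:key}, and no gradient
has to be estimated.

Section \ref{sec:model} fixes the setting and lists the textbook facts that we
take for granted. The results are stated in Section \ref{sec:results}, discussed
in Section \ref{sec:conclusion} and proved in Section \ref{sec:proofs}.

\begin{remark}
Several ingredients come from earlier work. The use of the non-negative operators
$-\Delta+\frac53u_i^{4/3}-\phi_i$, and the symmetric form of the difference
equations in which the Coulomb terms cancel, go back to the uniqueness proof of
Catto, Le Bris and Lions \cite{CLL}, and we take them from \cite{NO}. That the
equation for $w$ controls $\psi$ when $u_1$ is bounded below is exploited in
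\cite{NO}, following Blanc \cite{Blanc}; our screening term has the same source.
Testing the operator with translates of one function, and bounding a power of $u$
by $\phi$ plus a constant, are ideas of Benguria and Lieb \cite{BL} and Solovej
\cite{Solovej}. The weights are handled as by Agmon \cite{Agmon}, and gaining
coercivity from a small cross term is familiar from hypocoercivity
\cite{Villani}. What we have not seen elsewhere is the reduction to
\eqref{eq:key} and the direct proof of Proposition \ref{prop:bounds}.
\end{remark}

\section{The TFW Model}\label{sec:model}

We write $\|f\|_{H^j_\unif}=\sup_{x\in\R}\|f\|_{H^j(B_1(x))}$, and likewise for
$L^p_\unif$. Integrals without a domain are over $\R$. For bounded $V$, the
inequality $-\Delta+V\ge\nu$ means that
$\int(|\nabla\theta|^2+V\theta^2)\ge\nu\int\theta^2$ for all $\theta\in H^1(\R)$.

The TFW equations for a nuclear distribution $m$ are
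\begin{subequations}\label{eq:tfw}
\begin{align}
-\Delta u+\tfrac53u^{7/3}-\phi u&=0,\label{eq:u}\\
-\Delta\phi&=4\pi(m-u^2).\label{eq:phi}
\end{align}
\end{subequations}
Fix $M>0$ and a function $\omega:(0,\infty)\to\mathbb{R}$ with
$\omega(R)/R\to\infty$ as $R\to\infty$. For $k\in\mathbb{N}_0$ put
\[
\M_k(M,\omega)=\Big\{\,m\ge0\ \Big|\ \|m\|_{H^k_\unif}\le M,\
\int_{B_R(x)}m\ge\omega(R)\text{ for all }x\in\R,\ R>0\,\Big\}.
\]
The choice $\omega(R)=\omega_0R^3-\omega_1$ gives the classes $\M_{L^2}$ and
$\M_{H^k}$ of \cite{NO}.

\begin{definition}
A \emph{ground state} for $m\in\M_0(M,\omega)$ is a distributional solution
$(u,\phi)\in L^\infty\times L^1_\unif$ of \eqref{eq:tfw} with $u\ge0$.
\end{definition}

By \cite[Theorem 6.10]{CLL} there is exactly one ground state. Our proofs do not
use that theorem, or any other result on the TFW model. They rely on the
following standard facts; see \cite[Sections 5.6 and 6.3.1]{Evans} and
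\cite[Chapter 13]{Taylor}.

\begin{itemize}
\item[(E)] \emph{Interior regularity.} Let $B_r,B_s$ be concentric balls with
$r<s$, and let $j\in\mathbb{N}_0$. If $f\in L^2(B_s)$ and
$\Delta f\in H^j(B_s)$, then
\[
\|f\|_{H^{j+2}(B_r)}\le C(j,r,s)\big(\|\Delta f\|_{H^j(B_s)}+\|f\|_{L^2(B_s)}\big).
\]
\item[(S)] \emph{Sobolev calculus.} Let $B\subset\R$ be a ball, and let $n\ge2$
and $0\le j\le n$ be integers. Then $H^2(B)\hookrightarrow C(\overline B)$ and
$\|fg\|_{H^j(B)}\le C\|f\|_{H^n(B)}\|g\|_{H^j(B)}$. If
$f\in H^n(B;\mathbb{R}^d)$ takes values in a compact set $Q$ and $F$ is $C^n$
near $Q$, then $\|F(f)\|_{H^n(B)}$ is bounded in terms of $n$, $|B|$, $F$, $Q$
and $\|f\|_{H^n(B)}$.
\end{itemize}

\section{Main Results}\label{sec:results}

\subsection{Uniform regularity estimates}
Let $C_0=\max_{t\ge0}\big((1+4\pi)t-\frac53t^{4/3}\big)$.

\begin{proposition}\label{prop:bounds}
Let $(u,\phi)$ be a ground state for $m\in\M_k(M,\omega)$. Then
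\begin{gather}
0<c(M,\omega)\le u\le\phi+C_0\le C(1+M)\quad\text{on }\R,\label{eq:bounds}\\
\|u\|_{H^{k+2}_\unif}+\|\phi\|_{H^{k+2}_\unif}\le C(k,M,\omega).\label{eq:reg}
\end{gather}
\end{proposition}

\subsection{Pointwise stability and locality}
As in \cite{NO}, the admissible weights are
\[
H_\gamma=\{\,\xi\in H^1(\R)\mid|\nabla\xi|\le\gamma|\xi|\text{ a.e.}\,\}.
\]
Given solutions $(u_i,\phi_i)$ of \eqref{eq:tfw} for $m_i$, $i=1,2$, we write
\[
w=u_1-u_2,\qquad\psi=\phi_1-\phi_2,\qquad\mu=4\pi(m_1-m_2).
\]
The estimates in question are
\begin{equation}\label{eq:weighted}
\int\Big(\sum_{|\alpha|\le k+4}|\partial^\alpha w|^2
+\sum_{|\alpha|\le k+2}|\partial^\alpha\psi|^2\Big)\xi^2
\le C\int\sum_{|\alpha|\le k}|\partial^\alpha\mu|^2\xi^2
\end{equation}
for all $\xi\in H_\gamma$, and
\begin{equation}\label{eq:pointwise}
\sum_{|\alpha|\le k+2}|\partial^\alpha w(y)|^2
+\sum_{|\alpha|\le k}|\partial^\alpha\psi(y)|^2
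\le C\int\sum_{|\alpha|\le k}|\partial^\alpha\mu(x)|^2e^{-2\gamma|x-y|}\id x
\end{equation}
for all $y\in\R$. The first theorem imposes no lower bound on $m_2$.

\begin{theorem}\label{thm:one}
Let $(u_1,\phi_1)$ be a ground state for $m_1\in\M_0(M,\omega)$. Let
$(u_2,\phi_2)$ be any distributional solution of \eqref{eq:tfw} for $m_2$ such
that $u_2\ge0$ and
\begin{equation}\label{eq:second}
\|m_2\|_{L^2_\unif}+\|u_2\|_{L^\infty}+\|\phi_2\|_{L^\infty}\le M'.
\end{equation}
Then \eqref{eq:weighted} and \eqref{eq:pointwise} hold for $k=0$, with
$C,\gamma>0$ depending only on $M,M',\omega$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $k\in\mathbb{N}_0$, and let $(u_i,\phi_i)$ be ground states for
$m_i\in\M_k(M,\omega)$, $i=1,2$. Then \eqref{eq:weighted} and
\eqref{eq:pointwise} hold with $C=C(k,M,\omega)$ and with
$\gamma=\gamma(M,\omega)>0$ independent of $k$.
\end{theorem}

\begin{remark}
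In \cite[Theorem 3.4]{NO} the triple $(m_2,u_2,\phi_2)$ is assumed to be bounded
in $L^2_\unif\times H^4_\unif\times H^2_\unif$, which implies \eqref{eq:second}
by (S). Estimate \eqref{eq:intro} is the case $k=0$ of Theorem \ref{thm:two},
with $\omega(R)=\min_i\inf_x\int_{B_R(x)}m_i$.
\end{remark}

\section{Conclusion and Outlook}\label{sec:conclusion}

Theorems \ref{thm:one} and \ref{thm:two} contain \cite[Theorems 3.4 and 3.5]{NO},
and can replace them in the applications given there. Taking $m_1=m_2$ shows that
uniqueness of the ground state for $m\in\M_0(M,\omega)$, which is an input in
\cite{NO}, is now a consequence. Since compactness is never used, a value of the
screening rate $\gamma$ can be computed from the proof.

The screening mechanism is isolated in Lemma \ref{lem:screening}, which is linear
and does not refer to the Thomas--Fermi nonlinearity. It does require a bounded
potential, so we make no claim about the point nuclei treated in \cite{FK}.

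\section{Proofs}\label{sec:proofs}

We shall twice use the identity $G*\Delta f=(\Delta G)*f$, where
$f,\Delta f\in L^1_\unif$ and $G$ is an explicit, radial, integrable kernel with
exponential decay. It is valid because, for $\theta\in C_c^\infty(\R)$, the
function $G*\theta$ decays exponentially with all its derivatives, and is
therefore an admissible test function.

The following two positivity properties are classical.

\begin{lemma}\label{lem:pos}
Let $f\in H^2_\unif$, $x\in\R$ and $R>0$.
\begin{enumerate}
\item[(i)] If $\kappa>0$ and $(-\Delta+\kappa^2)f\ge g\ge0$, then
$f(x)\ge\frac{e^{-\kappa R}}{4\pi R}\int_{B_R(x)}g$.
\item[(ii)] If $V\in L^\infty$, $(-\Delta+V)f=0$, $f\ge0$ and $f\not\equiv0$,
then $-\Delta+V\ge0$. Moreover,
$f(x)\ge\frac{e^{-\kappa R}}{4\pi R}\int_{B_R(x)}f$ with
$\kappa=(1+\|V\|_{L^\infty})^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from
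$f=\frac{e^{-\kappa|\cdot|}}{4\pi|\cdot|}*(-\Delta+\kappa^2)f$. In (ii) we have
$(-\Delta+\kappa^2)f\ge f$, so (i) gives the lower bound. In particular the
continuous function $f$ is everywhere positive. For $\theta\in C_c^\infty(\R)$,
testing the equation with $\theta^2/f$ gives
\[
\int\big(|\nabla\theta|^2+V\theta^2\big)
=\int\Big|\nabla\theta-\frac{\theta}{f}\nabla f\Big|^2\ge0 .
\]
By density, the left-hand side is non-negative for all $\theta\in H^1(\R)$.
\end{proof}

\subsection{Proof of Uniform Regularity Estimates}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
Let
\[
\chi(x)=\pi^{-1/2}e^{-|x|},\qquad K(x)=\big(1+|x|^{-1}\big)e^{-2|x|}
\]
be the ground state and the total electrostatic potential of a hydrogen atom.
They satisfy
\[
\int\chi^2=\int|\nabla\chi|^2=1,\qquad
-\Delta K=4\pi(\delta_0-\chi^2),\qquad K\ge\pi\chi^2 .
\]
Convolving \eqref{eq:phi} with $K$ gives
\begin{equation}\label{eq:hydrogen}
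\phi=\chi^2*\phi+K*m-K*u^2 .
\end{equation}
Here $0\le K*m\le M\sum_{n\in\mathbb{Z}^3}\|K\|_{L^2(B_1(n))}=CM$. Hence $\phi$
is bounded, and $u,\phi\in H^2_\unif$ by (E).

Fix $\zeta\in C_c^\infty(B_2(0))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1(0)$.
Testing \eqref{eq:phi} with $\zeta((\cdot-x)/R)$ gives
\begin{equation}\label{eq:mass}
\int_{B_{2R}(x)}u^2\ge\omega(R)-CR\|\phi\|_{L^\infty}.
\end{equation}
Thus $u\not\equiv0$, and Lemma \ref{lem:pos}(ii) applies to $u$ with
$V=\frac53u^{4/3}-\phi$.

\emph{Step 1: upper bound for $\phi$.} Testing $-\Delta+V\ge0$ with the
translates of $\chi$ gives $\chi^2*\phi\le1+\frac53\chi^2*u^{4/3}$. Since
$\frac53t^{4/3}-\pi t^2\le1$ for $t\ge0$, \eqref{eq:hydrogen} yields
\[
\phi\le1+\chi^2*\big(\tfrac53u^{4/3}-\pi u^2\big)+K*m\le2+CM .
\]

\emph{Step 2: upper bound for $u-\phi$.} By \eqref{eq:tfw} and the choice of
$C_0$, the bounded function $h=u-\phi-C_0$ satisfies
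\[
\Delta h=uh+4\pi m+u\big(C_0+\tfrac53u^{4/3}-(1+4\pi)u\big)\ge uh+4\pi m .
\]
Suppose that $S=\sup h>0$. With $\kappa^2=\|u\|_{L^\infty}$ we obtain
\[
(-\Delta+\kappa^2)(S-h)\ge uh+4\pi m+u(S-h)\ge4\pi m .
\]
By Lemma \ref{lem:pos}(i), $\inf(S-h)\ge e^{-\kappa R}\omega(R)/R$, which is
positive for large $R$. This contradicts the definition of $S$, so $h\le0$.

\emph{Step 3: lower bound for $u$.} As $u\ge0$, Steps 1 and 2 bound $u$, $\phi$
and $V$ in $L^\infty$ in terms of $M$. Choose $R=R(M,\omega)$ so that the
right-hand side of \eqref{eq:mass} is at least $1$. Lemma \ref{lem:pos}(ii) gives
$u(x)\ge c\int_{B_{2R}(x)}u\ge c/\|u\|_{L^\infty}$ with $c=c(M,\omega)>0$. This
proves \eqref{eq:bounds}.

\emph{Step 4: regularity.} By (E), $u$ and $\phi$ are bounded in $H^2_\unif$ in
terms of $M$. If they are bounded in $H^j_\unif$, where $2\le j\le k+1$, then
\eqref{eq:tfw}, \eqref{eq:bounds} and (S) bound $\Delta u$ and $\Delta\phi$ in
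$H^{j-1}_\unif$, and (E) bounds $u$ and $\phi$ in $H^{j+1}_\unif$. Induction
gives \eqref{eq:reg}.
\end{proof}

\subsection{Proofs of Pointwise Stability Estimates}

We first record two properties of a weight $\xi\in H_\gamma$ with $\gamma\le1$.
For each $\delta>0$ the function $\log(|\xi|+\delta)$ is $1$-Lipschitz, and so
$|\xi(x)|\le e^{|x-y|}|\xi(y)|$. By Fubini's theorem, for $F\ge0$ and $r>0$,
\begin{equation}\label{eq:average}
e^{-2r}\int F\xi^2
\le\int\Big(\frac1{|B_r|}\int_{B_r(y)}F\Big)\xi(y)^2\id y
\le e^{2r}\int F\xi^2 .
\end{equation}
In particular $F\xi^2$ is integrable whenever $F\in L^1_\unif$. For
$g\in H^2_\unif$ it follows that $g\xi\in H^1(\R)$, and that the field
$g\xi^2\nabla g$ and its divergence are integrable. The divergence therefore has
integral zero, that is,
\begin{equation}\label{eq:agmon}
-\int g\,\Delta g\,\xi^2=\int|\nabla(g\xi)|^2-\int g^2|\nabla\xi|^2 .
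\end{equation}
We write $\|g\|_\xi=\|g\xi\|_{L^2(\R)}$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:screening}
Let $a,b\in L^\infty$, $0<\nu\le1$ and $\Lambda>0$ satisfy
\[
A:=-\Delta+a\ge\nu,\qquad b\ge\nu,\qquad|a|+8\pi b\le\Lambda ,
\]
and put $\gamma=\nu^{3/2}/(\sqrt8\,\Lambda)$. If $w,\psi\in H^2_\unif$ solve
\begin{equation}\label{eq:linear}
Aw=b\psi,\qquad-\Delta\psi=\mu-8\pi bw,
\end{equation}
then $\|w\|_\xi+\|\psi\|_\xi\le4\gamma^{-2}\|\mu\|_\xi$ for all $\xi\in H_\gamma$.
\end{lemma}

\begin{proof}
Let $\eps=\nu^2/(2\Lambda^2)$. As $\Lambda\ge8\pi\nu$, we have $\eps\le1$,
$\eps\Lambda\le\nu/4$ and $\gamma^2=\eps\nu/4\le1$. Put $z=w-\eps\psi$. By
\eqref{eq:linear},
\[
zAz-\tfrac1{8\pi}\psi\Delta\psi
=z(b\psi-\eps A\psi)+\tfrac1{8\pi}\mu\psi-bw\psi
=-\eps b\psi^2-\eps zA\psi+\tfrac1{8\pi}\mu\psi .
\]
The first term on the right is the screening term. For the second, note that
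\[
|A\psi|=|\mu-8\pi bw+a\psi|\le|\mu|+\Lambda(|z|+|\psi|),\qquad
\eps\Lambda|z||\psi|\le\tfrac\nu4z^2+\tfrac{\eps\nu}2\psi^2 .
\]
Hence, almost everywhere,
\begin{equation}\label{eq:key}
zAz-\tfrac1{8\pi}\psi\Delta\psi
\le\tfrac\nu2z^2-\tfrac{\eps\nu}2\psi^2+|\mu|\big(|z|+|\psi|\big).
\end{equation}
Integrate this against $\xi^2$. By \eqref{eq:agmon} and $A\ge\nu$, the integral
of the left-hand side is at least
$(\nu-\gamma^2)\|z\|_\xi^2-\gamma^2\|\psi\|_\xi^2$. Therefore
\[
\big(\tfrac\nu2-\gamma^2\big)\|z\|_\xi^2
+\big(\tfrac{\eps\nu}2-\gamma^2\big)\|\psi\|_\xi^2
\le\|\mu\|_\xi\big(\|z\|_\xi+\|\psi\|_\xi\big).
\]
Both coefficients on the left are at least $\gamma^2$, so
$\|z\|_\xi+\|\psi\|_\xi\le2\gamma^{-2}\|\mu\|_\xi$. The claim follows since
$|w|\le|z|+|\psi|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:two}]
We treat both theorems at once, with $k=0$ in the first. Constants depend only on
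the parameters listed in the respective statement. By Proposition
\ref{prop:bounds}, together with \eqref{eq:second} and (E) in the case of Theorem
\ref{thm:one}, the functions $u_i,\phi_i$ are bounded in $H^{k+2}_\unif$. Their
$L^\infty$ bounds, and the bound $u_1\ge c>0$, do not depend on $k$.

\emph{Step 1: the linear system.} Let $q(s,t)=(s^{7/3}-t^{7/3})/(s-t)$, with real
cube roots, extended continuously to $s=t$. This function is smooth on
$\{s,t>0\}$. It is $C^2$ on $\{s>0\}$, because $t^{7/3}$ is $C^2$ on
$\mathbb{R}$. Subtracting the TFW equations gives \eqref{eq:linear} with
\[
a=\tfrac53q(u_1,u_2)-\tfrac12(\phi_1+\phi_2),\qquad b=\tfrac12(u_1+u_2).
\]
By (S), $a$ and $b$ are bounded in $H^{k+2}_\unif$. For $k\ge1$ this uses
$u_2\ge c$, which holds in Theorem \ref{thm:two}.

\emph{Step 2: the weighted $L^2$ estimate.} For distinct $s,t\ge0$,
\[
q(s,t)-s^{4/3}-t^{4/3}=st\,\frac{s^{1/3}-t^{1/3}}{s-t}\ge0 .
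\]
Writing $L_i=-\Delta+\frac53u_i^{4/3}-\phi_i$, we deduce that
\[
A\ge\tfrac12(L_1+L_2)+\tfrac56c^{4/3},\qquad b\ge\tfrac12c .
\]
If $u_2\not\equiv0$, then $L_1,L_2\ge0$ by Lemma \ref{lem:pos}(ii). Lemma
\ref{lem:screening} then provides $C>0$ and $\gamma\in(0,1]$, independent of $k$,
such that
\begin{equation}\label{eq:L2}
\|w\|_\xi+\|\psi\|_\xi\le C\|\mu\|_\xi\qquad\text{for all }\xi\in H_\gamma .
\end{equation}
If $u_2\equiv0$, which can happen only in Theorem \ref{thm:one}, then
$(0,\phi_2-M')$ also solves \eqref{eq:tfw} for $m_2$. Its potential lies in
$[-2M',0]$, so its operator $L_2$ is non-negative. Thus \eqref{eq:L2} holds with
$\psi+M'$ in place of $\psi$. Since $w=u_1\ge c$, we have
$\|M'\|_\xi\le C\|w\|_\xi$, and \eqref{eq:L2} follows in this case too.

\emph{Step 3: derivatives.} Fix $y\in\R$. On a decreasing sequence of balls
between $B_2(y)$ and $B_1(y)$, apply (E) to both equations in \eqref{eq:linear}
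with $j=0,\dots,k$, and then to the first equation with $j=k+2$. Multiplication
by $a$ or $b$ is bounded on each of these spaces $H^j$, by Step 1 and (S). We
obtain
\[
\|w\|^2_{H^{k+4}(B_1(y))}+\|\psi\|^2_{H^{k+2}(B_1(y))}
\le C\big(\|w\|^2_{L^2(B_2(y))}+\|\psi\|^2_{L^2(B_2(y))}
+\|\mu\|^2_{H^k(B_2(y))}\big).
\]
Multiply by $\xi(y)^2$ and integrate over $y$. By \eqref{eq:average} and
\eqref{eq:L2}, the result is \eqref{eq:weighted}. Finally, apply
\eqref{eq:weighted} with $\xi=e^{-\gamma|\cdot-y|}\in H_\gamma$. Since
$\xi\ge e^{-1}$ on $B_1(y)$, the embedding in (S) gives \eqref{eq:pointwise}.
\end{proof}

\end{document}
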